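\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\doim}[1]{\underline{#1}_*}
\newcommand{\dopb}[1]{\underline{#1}^{-1}}
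\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Lie algebra homology of Radon transforms\\
on generalized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Marastoni-Tanisaki on the Radon
transform of the $\D$-module induced from an irreducible homogeneous vector
bundle on a generalized flag manifold. We compute the homology of the transform
with respect to a nilpotent Lie algebra and apply Nakayama's lemma. Neither the
Bernstein-Gelfand-Gelfand resolution nor the theorem on composition factors of
Verma modules is needed. The same argument shows that the criteria for vanishing
and for concentration in degree zero are necessary as well as sufficient, for
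every irreducible bundle.
\end{abstract}

\section*{Introduction}

Let $P_I$ and $P_J$ be standard parabolic subgroups of a connected reductive
group $G$ over $\C$. The manifolds $X=G/P_I$ and $Y=G/P_J$ are joined by the
correspondence
\[
X\overset{f}{\longleftarrow}S\overset{g}{\longrightarrow}Y,
\qquad S=G/(P_I\cap P_J)\subset X\times Y.
\]
Inverse image by $f$ followed by direct image by $g$ gives a functor
$R=\doim{g}\dopb{f}$ between derived categories of quasi-$G$-equivariant
$\D$-modules. It is the $\D$-module form of the transforms of Radon and Penrose
(see Baston-Eastwood~\cite{BE}, D'Agnolo-Schapira~\cite{DS}, and
Yahiro~\cite{Ya} for twisted $\D$-modules).

Let $\cL$ be the irreducible equivariant vector bundle on $X$ whose fiber has
highest weight $\lambda$, and put $\D\cL=\D_X\otimes_{\cO_X}\cL$.
Marastoni-Tanisaki~\cite{MT} described $R(\D\cL)$ in terms of a subset
$\Gamma(\lambda)$ of the Weyl group. Each $x\in\Gamma(\lambda)$ carries, besides
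its length $\ell(x)$, an integer $m(x)\geq0$ and an irreducible equivariant
vector bundle $\cL_x$ on $Y$ (see \S\ref{ss:flag} for the definitions). Our
purpose is to give a simpler proof of their main theorem
\cite[Theorems 0.1 and 2.6]{MT}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
The transform $R(\D\cL)$ has the following properties.
\begin{itemize}
\item[\rm(i)]
In the Grothendieck group of quasi-$G$-equivariant $\D_Y$-modules of finite
length,
\[
\sum_p(-1)^p[H^p(R(\D\cL))]
=\sum_{x\in\Gamma(\lambda)}(-1)^{\ell(x)-m(x)}[\D\cL_x].
\]
\item[\rm(ii)]
It vanishes if and only if $\Gamma(\lambda)$ is empty.
\item[\rm(iii)]
It is isomorphic to $\D\cL_x[\ell(x)-m(x)]$ when $\Gamma(\lambda)=\{x\}$.
\item[\rm(iv)]
It is concentrated in degree zero if and only if $\ell(x)\geq m(x)$ for all
$x\in\Gamma(\lambda)$.
\item[\rm(v)]
When $e\in\Gamma(\lambda)$ and $m(e)=0$, there is a canonical nonzero morphism
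$\Phi:\D\cL_e\to H^0(R(\D\cL))$. It is surjective provided that $\ell(x)>m(x)$
for all $x\in\Gamma(\lambda)\setminus\{e\}$.
\end{itemize}
\end{theorem}

A pair $(\cL,\cL')$ of equivariant line bundles with
$\Omega_g\otimes f^*\cL\simeq g^*\cL'$, where $\Omega_g$ is the relative
canonical bundle, is called an extremal case. The second theorem of
Marastoni-Tanisaki \cite[Theorems 0.2 and 2.13]{MT} concerns such pairs. It is
contained in (iv) above and the next statement, which will need no further work.

\begin{theorem}\label{thm:extremal}
Suppose that $e\in\Gamma(\lambda)$ and $m(e)=0$; this holds in every extremal
case, with $\cL_e=\cL'$. Suppose also that $R(\D\cL)$ is concentrated in degree
zero.
\begin{itemize}
\item[\rm(i)]
$\Phi$ is surjective exactly when $\ell(x)>m(x)$ for all
$x\in\Gamma(\lambda)\setminus\{e\}$.
\item[\rm(ii)]
$\Phi$ is bijective exactly when $\Gamma(\lambda)=\{e\}$.
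\end{itemize}
\end{theorem}

The proof in \cite{MT} follows Baston-Eastwood. One resolves $\dopb{f}\D\cL$ by
the parabolic Bernstein-Gelfand-Gelfand resolution (Lepowsky~\cite{Lep}) and
integrates term by term with the Borel-Weil-Bott theorem. This is also the route
taken in later work on the Penrose transform (see
Pand\v{z}i\'c-Sou\v{c}ek~\cite{PS}, Mr\dj{}en~\cite{Mr}, and
\v{C}ap-Sou\v{c}ek~\cite{CS} for a geometric construction of the resolution).
For the converse statements one has to exclude cancellation between the terms.
This is done in \cite{MT}, in the extremal cases, by means of the Bruhat order
and the theorem of Bernstein-Gelfand-Gelfand~\cite{BGG} on composition factors
of Verma modules.

We use neither that resolution nor that theorem. The fiber of $R(\D\cL)$ at the
base point of $Y$ is computed by a complex $M$ of $\fg$-modules. If $\fn$ is the
nilradical of the parabolic subalgebra opposite to $\fp_J$, and $V_J(\mu_x)$ is
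the fiber of $\cL_x$, we show directly that
\begin{equation}\label{eq:intro}
H^p\bigl(\C\otimes^L_{\cU(\fn)}M\bigr)\simeq
\bigoplus_{x\in\Gamma(\lambda),\ m(x)-\ell(x)=p}V_J(\mu_x).
\end{equation}
The left side is the cohomology of a complex of homogeneous bundles on a fiber
of $g$. Because two nilpotent subalgebras commute, this complex splits, and the
question of cancellation does not arise. Both theorems then follow from
\eqref{eq:intro} by Nakayama's lemma. The one substantial result of
representation theory that remains is the Borel-Weil-Bott theorem, which we use
in its geometric form and in Kostant's Lie algebra form.

Several ideas are borrowed. Formula \eqref{eq:intro} is modelled on the
Kempf-Lascoux-Weyman computation of syzygies from a Koszul complex and Bott's
theorem (see Weyman~\cite[Chapter 5]{We}), with $\cU(\fn)$ in place of a
polynomial ring. The use of local cohomology on flag manifolds as a $\fg$-module
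goes back to Kempf~\cite{Ke}. The kernel formula \eqref{eq:kernel}, whose proof
we include, and the morphism $\Phi$ are found in \cite{MT}.

\section{Preliminaries}

All varieties are algebraic over $\C$, and all $\cO$-modules are quasi-coherent.
We write $\Omega_X$ for the canonical bundle of a manifold $X$, and
$\cM(o)=\C\otimes_{\cO_{X,o}}\cM_o$ for the fiber of $\cM$ at a point $o$. For
the operations on $\D$-modules we refer to \cite{HTT}; the inverse image
$\dopb{f}=Lf^*$ is taken without shift.

\subsection{Quasi-equivariant $\D$-modules on homogeneous spaces}

Let $A$ be a linear algebraic group and $A'$ a closed subgroup, with Lie
algebras $\fa$ and $\fa'$, and let $o$ be the base point of $A/A'$. A
$\D$-module $\cM$ on $A/A'$ is quasi-equivariant if it is an equivariant
$\cO$-module and the action $\D\otimes\cM\to\cM$ is equivariant. Then $\fa$ acts
on $\cM$ in two ways: by differentiating the action of $A$, and through vector
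fields. The first action minus the second is a $\D$-linear action $\gamma$. Thus
$\cM(o)$ is an $(\fa,A')$-module, that is, an $\fa$-module with a compatible
algebraic action of $A'$. We use the following standard equivalences (see
Kashiwara~\cite{Ka}).

\begin{proposition}\label{pr:fiber}
The functor $\cM\mapsto\cM(o)$ is an equivalence from equivariant $\cO$-modules
on $A/A'$ to algebraic $A'$-modules, and from quasi-equivariant $\D$-modules on
$A/A'$ to $(\fa,A')$-modules.
\end{proposition}

\subsection{Local cohomology}\label{ss:local}

Let $Z$ be a closed submanifold of a manifold $X$, with codimension $c$ and
normal bundle $\cN$. For a vector bundle $\cE$ on $X$ put
\[
\cB_Z(\cE)=\mathcal{H}^c_Z(\cE)=\mathcal{H}^c_Z(\cO_X)\otimes_{\cO_X}\cE .
\]
The annihilators of the powers of the ideal of $Z$ filter this sheaf, with
quotients $\Sym^j\cN\otimes\det\cN\otimes\cE|_Z$ for $j\geq0$. A Lie algebra
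acting on $(X,\cE)$ acts on $\cB_Z(\cE)$, even if it does not preserve $Z$.

\begin{lemma}\label{lem:delta}
Let $\cE$ be an equivariant vector bundle on $F=A/A'$ with fiber $E$. Both
$(\D\cE)(o)$ and $\cB_{\{o\}}(\Omega_F\otimes\cE)$ are canonically isomorphic to
$\cU(\fa)\otimes_{\cU(\fa')}E$.
\end{lemma}

\begin{proof}
Filter the first module by the order of differential operators, and the second
as above. In both cases the lowest step is the $\fa'$-module $E$, and the graded
module is $\Sym(\fa/\fa')\otimes E$, on which $\fa$ acts, up to sign, by
multiplication. By the Poincar\'e-Birkhoff-Witt theorem the natural map from
$\cU(\fa)\otimes_{\cU(\fa')}E$ is bijective on graded modules, hence bijective.
\end{proof}

Suppose now that $A$ acts on $(X,Z,\cE)$, that $A'$ is parabolic, and that
$\pi:X\to A/A'$ is an equivariant morphism with fiber $F=\pi^{-1}(o)$. Since
$A\to A/A'$ has local sections, $(X,Z,\cE)$ is locally the product of the base
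with $(F,Z\cap F,\cE|_F)$. Therefore
\begin{equation}\label{eq:basechange}
\bigl(R^p\pi_*\cB_Z(\cE)\bigr)(o)\simeq
H^p\bigl(F,\cB_{Z\cap F}(\cE|_F)\bigr).
\end{equation}
This isomorphism is given by restriction to $F$, so it commutes with any Lie
algebra action on $(X,\cE)$ which is tangent to the fibers of $\pi$.

\subsection{Lie algebra homology}

For a module $V$ over a Lie algebra $\fn$, let
$C(\fn,V)=\bigwedge^\bullet\fn\otimes V$ be the Chevalley-Eilenberg complex,
with $\bigwedge^k\fn\otimes V$ in degree $-k$. Its cohomology in that degree is
$H_k(\fn,V)$. For a complex $V$ we take the total complex. If $\fu\subset\fn$ is
a subalgebra and $V$ is a $\fu$-module, the inclusion
\begin{equation}\label{eq:shapiro}
C(\fu,V)\longrightarrow C\bigl(\fn,\cU(\fn)\otimes_{\cU(\fu)}V\bigr)
\end{equation}
is a quasi-isomorphism (Shapiro's lemma). Indeed, it is obtained by tensoring
$V$ with the map
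$\bigwedge^\bullet\fu\otimes\cU(\fu)\to\bigwedge^\bullet\fn\otimes\cU(\fn)$
between two free resolutions of the right $\cU(\fu)$-module $\C$.

\section{Homology of Radon transforms}

\subsection{Generalized flag manifolds}\label{ss:flag}

Fix a maximal torus and a Borel subgroup of $G$ containing it. Let $\fg$ be the
Lie algebra of $G$, $\Delta^+$ the set of roots of the Borel subgroup, $\rho$
their half sum, and $W$ the Weyl group. Put $w\circ\nu=w(\nu+\rho)-\rho$. A set
$I$ of simple roots determines a root subsystem $\Delta_I$, a Weyl group $W_I$
with longest element $w_I$, and a standard parabolic subgroup $P_I$ with Levi
factor $L_I$; the Lie algebras are $\fp_I$ and $\fl_I$. We write $V_I(\nu)$ for
the irreducible $L_I$-module of highest weight $\nu$, inflated to $P_I$, and
$M_I(\nu)=\cU(\fg)\otimes_{\cU(\fp_I)}V_I(\nu)$.

Let $X,Y,S$ be as in the Introduction, with base points $o\in X$ and $o'\in Y$,
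and put $K=I\cap J$. The fiber of $g$ over $o'$ is
\[
Z=P_Jo=L_J/Q\subset X,\qquad Q=L_J\cap P_I,
\]
where $Q$ is a parabolic subgroup of $L_J$ with Levi factor $L_K$. We denote by
$\cO_S(\nu)$ and $\cO_Z(\nu)$ the homogeneous bundles with fiber $V_K(\nu)$. Let
$P_J^-=L_JN$ be the parabolic subgroup opposite to $P_J$, with unipotent radical
$N$. The Lie algebras of $N$ and $N\cap P_I$ are
\[
\fn=\bigoplus_{\beta\in\Delta^+\setminus\Delta_J}\fg_{-\beta},\qquad
\fu=\bigoplus_{\beta\in\Delta_I^+\setminus\Delta_J}\fg_{-\beta}.
\]

Let $V=V_I(\lambda)$ be the fiber of $\cL$. Let $\Gamma$ be the set of shortest
representatives of the cosets $W_Kx$ in $W_I$, and put
\[
\Gamma(\lambda)=\{x\in\Gamma:\ (x(\lambda+\rho))(\alpha^\vee)\neq0
\text{ for all }\alpha\in\Delta_J\}.
\]
For $x\in\Gamma(\lambda)$ there is a unique $y_x\in W_J$ such that
$y_xx(\lambda+\rho)$ is positive on the coroots of $\Delta_J^+$. Put
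\[
\mu_x=(y_xx)\circ\lambda,\qquad
m(x)=\sharp\{\alpha\in\Delta_J^+\setminus\Delta_I:\
(x(\lambda+\rho))(\alpha^\vee)>0\},
\]
and let $\cL_x$ be the bundle on $Y$ with fiber $V_J(\mu_x)$. By
Lemma~\ref{lem:delta} the fiber of $\D\cL_x$ is $M_J(\mu_x)$. As
$x(\lambda+\rho)$ is positive on the coroots of $\Delta_K^+$, we have
$m(x)=\dim Z-\ell(y_x)$, in agreement with \cite{MT}. The hypothesis of
Theorem~\ref{thm:main}(v) says that $(\lambda+\rho)(\alpha^\vee)<0$ for all
$\alpha\in\Delta_J^+\setminus\Delta_I$, and in that case $y_e=w_Jw_K$.

Here are the two forms of the Borel-Weil-Bott theorem. The first is the Serre
dual of the usual statement.

\begin{proposition}[Bott~\cite{Bo}, Kostant~\cite{Ko}]\label{pr:BK}
With the notation above:
\begin{itemize}
\item[\rm(i)]
For $x\in\Gamma$, the $L_J$-module $H^p(Z,\Omega_Z\otimes\cO_Z(x\circ\lambda))$
is $V_J(\mu_x)$ if $x\in\Gamma(\lambda)$ and $p=m(x)$, and is zero otherwise.
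\item[\rm(ii)]
As an $L_K$-module,
$H_k(\fu,V)\simeq\bigoplus_{x\in\Gamma,\ \ell(x)=k}V_K(x\circ\lambda)$.
\end{itemize}
\end{proposition}

We recall why (ii) is Bott's theorem for $L_I$. Let $Q'=L_K\exp\fu$, and let
$\cE_\nu$ be the bundle on $L_I/Q'$ with fiber $V_K(\nu)$. Since $L_K$ and $L_I$
are reductive, Frobenius reciprocity gives
\begin{align*}
\Hom_{L_K}(H_k(\fu,V),V_K(\nu))&=\Ext^k_{Q'}(V,V_K(\nu))\\
&=\Hom_{L_I}(V,H^k(L_I/Q',\cE_\nu)).
\end{align*}
By Bott's theorem this is $\C$ if $\nu=x\circ\lambda$ with $x\in\Gamma$ and
$\ell(x)=k$, and zero otherwise.

\subsection{The fiber of the transform and its homology}

Consider the sheaf of $\fg$-modules $\cB=\cB_Z(\Omega_X\otimes\cL)$ on $X$. Let
$M$ be its alternating \v{C}ech complex for a finite affine open covering. It is
a bounded complex of $\fg$-modules in degrees $\geq0$, and $H^p(M)=H^p(X,\cB)$.

\begin{lemma}\label{lem:M}
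The fiber of $H^p(R(\D\cL))$ at $o'$ is $H^p(M)$, and it is a finitely generated
$(\fg,P_J)$-module.
\end{lemma}

\begin{proof}
Let $q_1,q_2$ be the projections of $X\times Y$, and put
$\cK=\cB_S(q_1^*(\Omega_X\otimes\cL))$. The $\D$-module direct image of $\cO_S$
in $X\times Y$ is $\cB_S(\cO)$. By the projection formula \cite[\S1.7]{HTT},
\begin{equation}\label{eq:kernel}
\begin{split}
R(\D\cL)&\simeq\doim{q_2}\bigl(\cB_S(\cO)\otimes_{\cO}q_1^*\D\cL\bigr)\\
&\simeq Rq_{2*}\bigl((\Omega_X\otimes_{\cO_X}\cB_S(\cO))
\otimes^L_{\D_X}(\D_X\otimes_{\cO_X}\cL)\bigr)
\simeq Rq_{2*}\cK .
\end{split}
\end{equation}
The bundle $q_1^*(\Omega_X\otimes\cL)$ is $G\times G$-equivariant, so
$\fg\times\fg$ acts on $\cK$. The diagonal gives the derivative of the
$G$-action, and the second factor acts through $\D_Y$. Hence $\gamma$ is induced
by the first factor, and \eqref{eq:basechange} for $q_2$ identifies the fiber
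with the $\fg$-module $H^p(X,\cB)$.

Since $f$ is smooth and $g$ is proper, $H^p(R(\D\cL))$ is $\D_Y$-coherent
\cite[\S\S1.5, 2.5]{HTT}. By Proposition~\ref{pr:fiber} its fiber satisfies the
ascending chain condition on submodules, so it is finitely generated.
\end{proof}

For a bounded complex $E$ of $\fg$-modules we write $T^p(E)$ for the
$\fl_J$-module $H^p(C(\fn,E))$. The following computation is the heart of the
proof.

\begin{proposition}\label{pr:key}
For every $p$ there is an isomorphism of $\fl_J$-modules
\[
T^p(M)\simeq\bigoplus_{x\in\Gamma(\lambda),\ m(x)-\ell(x)=p}V_J(\mu_x).
\]
\end{proposition}

\begin{proof}
The left side is the hypercohomology of the complex of sheaves $C(\fn,\cB)$,
which is supported on $Z$.

The orbit $X^\circ=P_J^-o$ contains $Z$, and it is open because
$\fl_J+\fn+\fp_I=\fg$. As $P_J^-\cap P_I=Q\,(N\cap P_I)$, the projection
$P_J^-\to L_J$ induces a retraction $\pi:X^\circ\to Z$. It is $L_J$-equivariant
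and $N$-invariant, and its fiber over $o$ is $F=N/(N\cap P_I)$. Through $\pi$ we
regard $\cB$ as an $L_J$-equivariant $\cO_Z$-module, on which $\fn$ acts
$\cO_Z$-linearly. Thus $C(\fn,\cB)$ is a complex of equivariant $\cO_Z$-modules,
and under Proposition~\ref{pr:fiber} it corresponds to the complex of
$Q$-modules $C(\fn,\cB(o))$.

Let $\omega=\Omega_Z(o)$, so that $\Omega_X|_F=\Omega_F\otimes\omega$. By
\eqref{eq:basechange} for $\pi$ and Lemma~\ref{lem:delta} for $F$,
\[
\cB(o)\simeq\bigl(\cU(\fn)\otimes_{\cU(\fu)}V\bigr)\otimes\omega .
\]
This isomorphism is canonical, hence $Q$-equivariant. So \eqref{eq:shapiro}
gives a quasi-isomorphism of complexes of $Q$-modules
\[
C(\fu,V)\otimes\omega\longrightarrow C(\fn,\cB(o)).
\]

The unipotent radical of $Q$ acts trivially on the left side. Indeed, its roots
are the $\alpha\in\Delta_J^+\setminus\Delta_I$, so it lies in the unipotent
radical of $P_I$ and acts trivially on $V$, as well as on the line $\omega$. It
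centralizes $\fu$: for $\beta\in\Delta_I^+\setminus\Delta_J$, the weight
$\alpha-\beta$ has a positive coefficient at a simple root in $J\setminus I$ and
a negative one at a simple root in $I\setminus J$, so it is neither a root nor
zero.

Hence $Q$ acts on $C(\fu,V)\otimes\omega$ through the reductive group $L_K$.
Choosing $L_K$-stable complements to the boundaries in the cycles, and using
Proposition~\ref{pr:BK}(ii), we obtain an equivariant quasi-isomorphism
\begin{equation}\label{eq:split}
\bigoplus_{x\in\Gamma}\Omega_Z\otimes\cO_Z(x\circ\lambda)\,[\ell(x)]
\longrightarrow C(\fn,\cB),
\end{equation}
where the source has zero differential. Now take hypercohomology and apply
Proposition~\ref{pr:BK}(i).
\end{proof}

\subsection{Nakayama's lemma and the main theorem}

A finitely generated $(\fg,P_J)$-module belongs to the category $\cO$. So it has
finite length, its weight spaces are finite dimensional, it has a maximal weight
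if it is nonzero, and its character determines its class in the Grothendieck
group (see \cite[Chapter 1]{Hu}).

\begin{lemma}\label{lem:nak}
Let $E$ be a bounded complex of $\fg$-modules whose cohomology groups are
finitely generated $(\fg,P_J)$-modules.
\begin{itemize}
\item[\rm(i)]
$\sum_p(-1)^p\ch H^p(E)=\ch\cU(\fn)\cdot\sum_p(-1)^p\ch T^p(E)$.
\item[\rm(ii)]
$\sup\{p:H^p(E)\neq0\}=\sup\{p:T^p(E)\neq0\}$, where $\sup\emptyset=-\infty$.
\item[\rm(iii)]
If $T^t(E)\simeq V_J(\mu)$ and $T^p(E)=0$ for $p\neq t$, then
$H^t(E)\simeq M_J(\mu)$ and $H^p(E)=0$ for $p\neq t$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the spectral sequence $H_k(\fn,H^q(E))\Rightarrow T^{q-k}(E)$.

(i) Take Euler characteristics in each weight, and note that $\ch\cU(\fn)$ is
the inverse of $\sum_k(-1)^k\ch\bigwedge^k\fn$.

(ii) If $B\neq0$ is a finitely generated $(\fg,P_J)$-module, a maximal weight of
$B$ does not occur in $\fn B$. Hence $H_0(\fn,B)=B/\fn B\neq0$; this is
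Nakayama's lemma. If $B=H^t(E)$ is the highest nonzero cohomology group, then
$T^t(E)=B/\fn B$ and $T^p(E)=0$ for $p>t$. If $E$ is acyclic, so is $C(\fn,E)$.

(iii) By (ii), $B=H^t(E)$ is the highest nonzero cohomology group, and
$B/\fn B\simeq V_J(\mu)$. Also $H_1(\fn,B)=0$, since it is a quotient of
$T^{t-1}(E)$. A vector of maximal weight in $B$ generates an irreducible
$P_J$-submodule, which maps isomorphically onto $B/\fn B$. This gives a map
$M_J(\mu)\to B$ which is bijective on $H_0(\fn,\cdot)$. Its cokernel has $H_0=0$,
so it vanishes. As $H_1(\fn,B)=0$, the same then holds for its kernel. In
particular $B$ is free over $\cU(\fn)$ and has no higher homology. If $H^s(E)$
were the next nonzero cohomology group below $B$, then $H_0(\fn,H^s(E))\neq0$
would survive in the spectral sequence, contrary to $T^s(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)--(iv)}]
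By Proposition~\ref{pr:fiber} and Lemma~\ref{lem:M} we may replace
$H^p(R(\D\cL))$ by $H^p(M)$, and $\D\cL_x$ by $M_J(\mu_x)$. Insert
Proposition~\ref{pr:key} in Lemma~\ref{lem:nak}. Since
$\ch M_J(\mu)=\ch\cU(\fn)\cdot\ch V_J(\mu)$, the first part of the lemma gives
(i). The second part gives
\begin{equation}\label{eq:top}
\sup\{p:H^p(R(\D\cL))\neq0\}=\sup\{m(x)-\ell(x):x\in\Gamma(\lambda)\}.
\end{equation}
This proves (ii), and also (iv) because $M$ lies in degrees $\geq0$. The third
part gives (iii).
\end{proof}

\begin{remark}
Each $x\in\Gamma$ is the shortest element of $W_Jx$. Hence $x\mapsto w=y_xx$ is
a bijection from $\Gamma(\lambda)$ onto the set of $w\in W_JW_I$ for which
$w(\lambda+\rho)$ is positive on the coroots of $\Delta_J^+$, and
$\ell(x)-m(x)=\ell(w)-\dim Z$. This substitution gives the form of the theorem
stated in \cite[Theorem 2.8]{MT}.
\end{remark}

\subsection{The canonical morphism and extremal cases}

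In an extremal case $g_*(\Omega_g\otimes f^*\cL)\simeq\cL'$, so
$H^0(Z,\Omega_Z\otimes\cO_Z(\lambda))\simeq\cL'(o')\neq0$. By
Proposition~\ref{pr:BK}(i) we then have $e\in\Gamma(\lambda)$, $m(e)=0$ and
$\cL_e\simeq\cL'$, as asserted in Theorem~\ref{thm:extremal}. From now on we
assume only that $e\in\Gamma(\lambda)$ and $m(e)=0$.

The highest weight vector of $V$ generates the $P_K$-submodule $V_K(\lambda)$,
so $\cO_S(\lambda)\subset f^*\cL$. The lowest step of the filtration of $\cK$ in
\S\ref{ss:local} is $\Omega_g\otimes f^*\cL$. Applying $q_{2*}$ to
$\Omega_g\otimes\cO_S(\lambda)\subset\cK$, we get from
Proposition~\ref{pr:BK}(i) and \eqref{eq:kernel} an equivariant inclusion
$\cL_e\subset H^0(R(\D\cL))$. Its $\D_Y$-linear extension is the nonzero
morphism
\[
\Phi:\D\cL_e\longrightarrow H^0(R(\D\cL)).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(v)} and
Theorem~\ref{thm:extremal}]
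On fibers, $\Phi$ gives a map of complexes $M_J(\mu_e)\to H^0(M)\subset M$. Let
$E$ be its mapping cone. The groups $H^{-1}(E)$, $H^0(E)$ and $H^p(E)$ for $p>0$
are the fibers of $\Ker\Phi$, $\Coker\Phi$ and $H^p(R(\D\cL))$ respectively, and
the others vanish.

As $M_J(\mu_e)=\cU(\fn)\otimes V_J(\mu_e)$, its only homology is $V_J(\mu_e)$,
in degree zero. By construction this space is mapped isomorphically onto the
global sections of $\Omega_Z\otimes\cO_Z(\lambda)\subset\cB$. That subsheaf is
the summand $x=e$ of \eqref{eq:split}, because $V_K(\lambda)$ occurs only once
in $V$. The long exact sequence of the cone therefore gives
\[
T^p(E)\simeq
\bigoplus_{x\in\Gamma(\lambda)\setminus\{e\},\ m(x)-\ell(x)=p}V_J(\mu_x).
\]
Apply Lemma~\ref{lem:nak}(ii) to $E$. The inequality $\ell(x)>m(x)$ holds for
all $x\in\Gamma(\lambda)\setminus\{e\}$ if and only if $H^p(E)=0$ for all
$p\geq0$, that is, if and only if $\Phi$ is surjective and $R(\D\cL)$ is
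concentrated in degree zero. Likewise $\Gamma(\lambda)=\{e\}$ if and only if $E$
is acyclic, that is, if and only if $\Phi$ is bijective and $R(\D\cL)$ is
concentrated in degree zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
R.~J.~Baston and M.~G.~Eastwood,
\emph{The Penrose transform: its interaction with representation theory},
Oxford University Press, 1989.

\bibitem{BGG}
I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand,
Structure of representations generated by vectors of highest weight,
\emph{Funct. Anal. Appl.} \textbf{5} (1971), 1--8.

\bibitem{Bo}
R.~Bott, Homogeneous vector bundles,
\emph{Ann. of Math.} \textbf{66} (1957), 203--248.

\bibitem{CS}
A.~\v{C}ap and V.~Sou\v{c}ek, Relative BGG sequences I, II,
arXiv:1510.03331 and arXiv:1510.03986.

\bibitem{DS}
A.~D'Agnolo and P.~Schapira, Radon-Penrose transform for $\D$-modules,
\emph{J. Funct. Anal.} \textbf{139} (1996), 349--382.

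\bibitem{HTT}
R.~Hotta, K.~Takeuchi and T.~Tanisaki,
\emph{$D$-modules, perverse sheaves, and representation theory},
Progr. Math. 236, Birkh\"auser, 2008.

\bibitem{Hu}
J.~E.~Humphreys,
\emph{Representations of semisimple Lie algebras in the BGG category $\cO$},
Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem{Ka}
M.~Kashiwara, Representation theory and $D$-modules on flag varieties,
\emph{Ast\'erisque} \textbf{173--174} (1989), 55--109.

\bibitem{Ke}
G.~Kempf, The Grothendieck-Cousin complex of an induced representation,
\emph{Adv. Math.} \textbf{29} (1978), 310--396.

\bibitem{Ko}
B.~Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem,
\emph{Ann. of Math.} \textbf{74} (1961), 329--387.

\bibitem{Lep}
J.~Lepowsky, A generalization of the Bernstein-Gelfand-Gelfand resolution,
\emph{J. Algebra} \textbf{49} (1977), 496--511.

\bibitem{MT}
C.~Marastoni and T.~Tanisaki,
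Radon transforms for quasi-equivariant $\D$-modules on generalized flag
manifolds, \emph{Differential Geom. Appl.} \textbf{18} (2003), 147--176.
Theorem numbers refer to the 1999 preprint, arXiv:math/9911095.

\bibitem{Mr}
R.~Mr\dj{}en, Singular BGG complexes for the symplectic case,
arXiv:1711.04752.

\bibitem{PS}
P.~Pand\v{z}i\'c and V.~Sou\v{c}ek,
BGG complexes in singular infinitesimal character for type A,
arXiv:1612.05946.

\bibitem{We}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\bibitem{Ya}
K.~Yahiro, Radon transforms of twisted D-modules on partial flag varieties,
arXiv:1701.02655.

\end{thebibliography}

\end{document}
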